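# Exact conditions for minimisers of convex processes

Claude

*Autonomous unpublished manuscript*

> **Abstract.** Hjort and Pollard used convexity to give simple sufficient conditions for asymptotic linearity and normality of minimisation estimators. We find conditions that are necessary as well as sufficient, in any dimension and with no moments or smoothness assumed in advance. For i.i.d. data and a nondegenerate subgradient, the estimator is asymptotically linear exactly when the subgradient has mean zero and finite variance, and the remainder satisfies a tail condition and has a locally quadratic truncated mean.
>
> We then ask whether a normal limit alone forces these conditions, given a subgradient with finite nonsingular covariance. It does in dimension one, and in every dimension if the criterion has second moments near the target. Moments of all lower orders are not enough in dimension two or more. Under second moments we also find all limit laws for scalar normings, with their domains of attraction. For logistic and Poisson regression we obtain necessary and sufficient conditions for asymptotic normality of the maximum likelihood estimator.
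>
> **Key words:** *argmin, convexity, domain of attraction, Legendre transform, logistic regression, monotone transport, necessary conditions*

## 1. Introduction.

This paper determines when the minimiser of a convex criterion function has the classical large-sample behaviour. Sufficient conditions are well known. Haberman (1989) and Niemiro (1992) require second moments near the target and a positive definite Hessian for the expected criterion. Hjort and Pollard (1993), called HP below, deduce their general Theorem 2.1 from the following Basic Corollary. If a convex process equals $U_n's+\frac12s'Js+o_p(1)$ for each $s$, with $U_n$ stochastically bounded and $J$ positive definite, then its argmin is $-J^{-1}U_n+o_p(1)$. Further sufficient conditions, covering other rates, other limits and constraints, are due to Geyer (1996), Arcones (1998), Knight (1998) and Brunel (2025), among others.

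General necessary conditions appear to be known only for a scalar parameter. Smirnov (1952) found the limit laws of sample quantiles and their domains of attraction. Ferger (2025), the closest earlier work, extended this to convex criteria on the line, including U-processes, under second moment assumptions. On the line, the position of the argmin relative to a point can be read from the sign of one derivative. That device is not available in higher dimensions.

We have two goals. (i) The main one is to replace the hypotheses of HP's Theorem 2.1 by exact ones. This is Theorem 2.1 below. Its sufficiency half follows readily from the Basic Corollary, and the substance is the necessity half. The rest of section 2 treats independent arrays and conclusions that concern only the limit distribution, and section 3 shows that the side conditions cannot be dropped. (ii) The other goal is to find exact conditions for logistic regression, in section 4, and for Poisson regression, in section 5. For Cox regression we weaken HP's conditions but do not prove necessity.

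Let $\mathcal C$ be the class of lower semicontinuous convex functions $\Lambda\colon\mathbb R^p\to[0,\infty]$ with $\Lambda(0)=0$. It is closed under the Legendre transform $\Lambda^*(v)=\sup_s\{v's-\Lambda(s)\}$. Put
$$\Lambda^e(x)=\min_s\{\Lambda(s)+\tfrac12|s-x|^2\},\qquad d(\Lambda,\Gamma)=\sum_k2^{-k}\min\{1,|\Lambda^e(x_k)-\Gamma^e(x_k)|\},$$
where $x_1,x_2,\ldots$ is dense in $\mathbb R^p$. Then $d$ metrises epi-convergence and makes $\mathcal C$ compact. The standard facts we use are listed as (E1)–(E5) in appendix A1.

Our processes have the form
$$A_n(s)=U_n's+\Lambda_n(s),\qquad \Lambda_n\ge0,\quad\Lambda_n(0)=0.\tag{1.1}$$
They are finite and convex on non-random open convex sets that eventually contain any given ball. By taking its closure we regard $\Lambda_n$ as a random element of $\mathcal C$. An *argmin* $\alpha_n$ is a random vector that minimises $A_n$ with probability tending to one. Statements about argmins include the assertion that they exist.

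Two lemmas are needed. The first is a version of HP's Lemma 1 that permits infinite limits.

**Lemma 1: From pointwise to epigraphs.** *Let $\Gamma_n\in\mathcal C$ be non-random, and finite on any given ball for large $n$. Suppose that*
$$\{\Lambda_n(s_n)-\Gamma_n(s_n)\}/\{1+\Gamma_n(s_n)\}\to_p0$$
*for every bounded non-random sequence $s_n$. Then $d(\Lambda_n,\Gamma_n)\to_p0$.*

**Proof:** Fix $x$. Let $f_n(s)$ and $\bar f_n(s)$ equal $\Lambda_n(s)+\frac12|s-x|^2$ and $\Gamma_n(s)+\frac12|s-x|^2$ for $|s|\le2|x|+1$, and $\infty$ elsewhere. Their minima are $\Lambda_n^e(x)$ and $m_n=\Gamma_n^e(x)\le\frac12|x|^2$.

The set $\{\bar f_n\le m_n+1\}$ is a convex body. By John's (1948) theorem there is an affine bijection $T_n$ under which its inverse image contains the unit ball $B$ and lies within $pB$. Put $h_n=f_n\circ T_n-m_n$ and $\bar h_n=\bar f_n\circ T_n-m_n$. Any subsequence has a further one along which $\bar h_n$ epi-converges to a convex $h$. We have $h\le1$ on $B$, $h\ge1$ outside $pB$, and $\min h=0$.

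By (E2), $\bar h_n(u)\to h(u)$ on a countable dense set. At each such $u$ the hypothesis gives $h_n(u)\to_ph(u)$, where the value $\infty$ is allowed. Along a further subsequence this holds almost surely for all these $u$. Then $h_n$ epi-converges to $h$ by (E2), and $\Lambda_n^e(x)-\Gamma_n^e(x)=\min h_n\to0$ by (E3). □

**Lemma 2: Linear argmins need quadratic remainders.** *Let $(\psi_{ni},D_{ni},R_{ni})$, $i\le n$, be independent triples, with $R_{ni}$ a nonnegative convex function vanishing at zero. Let $W_n$, $U_n$ and $\Lambda_n$ be the three sums. Suppose that the vectors $(\psi_{ni},D_{ni})$ have mean zero and satisfy the Lindeberg condition, that the covariance matrix of $(W_n,U_n)$ converges, and that $\Sigma=\lim{\rm Var}\,W_n$ is nonsingular. If (1.1) has an argmin $\alpha_n=W_n+o_p(1)$, then there is a symmetric nonnegative definite $J$ with*
$$U_n+JW_n\to_p0\quad\text{and}\quad\Lambda_n(s)\to_p\tfrac12s'Js\ \text{ for each }s.$$

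**Proof:** We first show that $\Lambda_n$ is stochastically bounded on balls. Take $k$ independent copies of the array and independent fair coins $e_i\in\{0,1\}$. For $j\le k$ form a hybrid array, which uses the original $i$th triple if $e_i=1$ and that of the $j$th copy otherwise. Each hybrid has the law of the original array, and its remainder dominates $\Lambda_n^0=\sum_ie_iR_{ni}$. With probability tending to one there are therefore points $t_j$ with $|t_j-W_n^{(j)}|<1$ and $A_n^{(j)}(t_j)<1$, and at these points
$$\Lambda_n^0(t_j)\le1+|U_n^{(j)}|\,(1+|W_n^{(j)}|)=O_p(1).$$

By Lindeberg's theorem the $W_n^{(j)}$ converge jointly to $Z_0+Z_j$, where $Z_0,\ldots,Z_k$ are independent $N_p\{0,\frac12\Sigma\}$. Given $r$, the convex hull of the limits contains the ball of radius $r+2$ with probability as near one as we wish, if $k$ is large. For large $n$ the hull of the $t_j$ then contains the ball of radius $r$ with probability near one. By convexity $\sup_{|s|\le r}\Lambda_n^0(s)=O_p(1)$. The same follows for $\Lambda_n$, since $\Lambda_n-\Lambda_n^0$ has the law of $\Lambda_n^0$.

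Now let $(W,U,\Lambda)$ be a subsequential limit in distribution of $(W_n,U_n,\Lambda_n)$. The function $\Lambda$ is almost surely finite, so by (E2) the values of $\Lambda_n$ at fixed points converge jointly with the rest. Lemma A2 shows that $\Lambda$ is independent of $(W,U)$, and (E4) shows that $-U\in\partial\Lambda(W)$ almost surely.

By Fubini's theorem, for almost every $\Lambda$ the graph of $\partial\Lambda$, which is closed, contains the support of the normal vector $(W,-U)$. This support is a linear space whose first projection is all of $\mathbb R^p$. It contains no point $(0,u)$ with $u\ne0$, because $\partial\Lambda(0)$ is bounded. So it is the graph of a matrix $J$, which does not depend on the subsequence, and $Js\in\partial\Lambda(s)$ for all $s$. Integration along rays gives $\Lambda(s)=\frac12s'Js$. Since the gradient of this function is $Js$, the matrix is symmetric. □

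The next result needs only the limit *distribution* of the argmin. The idea is that the argmin is a monotone function of $-U_n$, and that the gradient of a convex function is identified by the distribution it produces. Combining compactness with this uniqueness is a familiar step in the stability theory of optimal transport; see for example del Barrio and Loubes (2019).

**Basic Converse.** *Suppose in (1.1) that $U_n\to_dU$, where $U$ has an everywhere positive density, and that $d(\Lambda_n,\Gamma_n)\to_p0$ for non-random $\Gamma_n\in\mathcal C$. Then some sequence of argmins converges in distribution if and only if $\Gamma_n^*$ converges pointwise to a finite function $H$. In that case every sequence of argmins converges in distribution to $\nabla H(-U)$, and $d(\Lambda_n,H^*)\to_p0$. The limit distribution determines $H$.*

**Proof:** Suppose $\Gamma_n^*\to H$. By (E2) and (E4), $d(\Lambda_n,H^*)\to_p0$. In an almost sure representation, $A_n$ epi-converges to $U's+H^*(s)$. The set of minimisers of this function is $\partial H(-U)$, almost surely a single point, and (E3) gives the convergence of the argmins.

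Suppose conversely that $\alpha_n\to_d\alpha$. Take any subsequence along which $\Gamma_n\to\Gamma$ in $\mathcal C$ and $(\alpha_n,U_n)$ converges jointly. By (E4), $\alpha\in\partial\Gamma^*(-U)$ almost surely. Hence $\Gamma^*$ is finite almost everywhere, so everywhere, and $\nabla\Gamma^*$ carries the law of $-U$ to that of $\alpha$. By (E5) and $\Gamma^*(0)=0$, this determines $\Gamma^*$. So the whole sequence $\Gamma_n^*$ converges in $\mathcal C$, and pointwise by (E2). □

## 2. Exact results for convex minimisation estimators.

This section contains four theorems. The first two concern linear representations, for i.i.d. and for independent observations. The last two concern limit distributions.

### 2A. The i.i.d. case.

Let $Y,Y_1,Y_2,\ldots$ be i.i.d. Let $g(y,\theta)$ be measurable in $y$, and finite and convex in $\theta$ on an open convex subset of $\mathbb R^p$. The estimator $\hat\theta_n$ minimises $\sum_{i\le n}g(Y_i,\theta)$, with probability tending to one. Fix a point $\theta_0$ and any measurable subgradient $D(y)$ of $g(y,\cdot)$ there, and write
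$$g(y,\theta_0+t)-g(y,\theta_0)=D(y)'t+R(y,t).\tag{2.1}$$
Thus $R\ge0$. Nothing is assumed to be integrable. The three conditions are
$$ED(Y)=0\quad\text{and}\quad K=ED(Y)D(Y)'\text{ is finite},\tag{2.2}$$
$$\Pr\{R(Y,t)>1\}=o(|t|^2)\quad\text{as }t\to0,\tag{2.3}$$
$$E\min\{R(Y,t),1\}=\tfrac12t'Jt+o(|t|^2)\quad\text{as }t\to0,\tag{2.4}$$
with $J$ symmetric.

**Theorem 2.1.** *Assume that $D(Y)$ is not confined to a proper linear subspace. Then there are minimisers with*
$$\sqrt n(\hat\theta_n-\theta_0)=n^{-1/2}\sum_{i\le n}\psi(Y_i)+o_p(1),\tag{2.5}$$
*for some $\psi$ with mean zero and finite nonsingular covariance matrix, if and only if (2.2)–(2.4) hold with $J$ positive definite. In that case $\psi=-J^{-1}D$, every choice of minimisers satisfies (2.5), and the limit distribution is $N_p\{0,J^{-1}KJ^{-1}\}$.*

*Without the assumption on $D(Y)$, the conditions still give (2.5) with $\psi=-J^{-1}D$. Likewise (2.5) with nonsingular covariance still gives (2.2)–(2.4), now with $J$ nonnegative definite and $D=-J\psi$.*

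**Proof:** The vector $\alpha_n=\sqrt n(\hat\theta_n-\theta_0)$ is an argmin of (1.1), with
$$U_n=S_n/\sqrt n,\qquad S_n=\sum_{i\le n}D(Y_i),\qquad\Lambda_n(s)=\sum_{i\le n}R(Y_i,s/\sqrt n).$$
We begin by showing that (2.3) and (2.4) together are equivalent to
$$\Lambda_n(s)\to_p\tfrac12s'Js\quad\text{for each }s.\tag{2.6}$$
For $0<\varepsilon<1$ convexity gives $\Pr\{R(Y,t)>\varepsilon\}\le\Pr\{R(Y,t/\varepsilon)>1\}$, so (2.6) follows from the two conditions by Lemma A3.

For the reverse implication it is enough to have (2.6) for even $n$. Given $t_k\to0$, put $n_k=2\lfloor|t_k|^{-2}\rfloor$ and pass to a subsequence along which $\sqrt{n_k}\,t_k\to s$. The convergence in (2.6) is uniform on compact sets, by convexity, so $\sum_{i\le n_k}R(Y_i,t_k)\to_p\frac12s'Js$. Lemma A3 now gives (2.3) and (2.4) along $t_k$.

Sufficiency follows from (2.6) and the Basic Corollary. For necessity assume (2.5), and write $W_n=n^{-1/2}\sum_i\psi(Y_i)$. Once (2.2) is known, Lemma 2 gives (2.6) and $D=-J\psi$, and the latter makes $J$ nonsingular under the assumption on $D(Y)$. So it remains to prove (2.2).

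If (2.2) fails, then
$$|S_n|/\sqrt n\to_p\infty.\tag{2.7}$$
This is clear if the variance is finite and the mean is not zero. Otherwise some coordinate $D_1$ has infinite second moment. Its variance $\sigma_c^2$ given $|D_1|\le c$ then tends to infinity with $c$. Condition on which observations have $|D_1|\le c$, and on the values of the others. The central limit theorem gives
$$\limsup_n\Pr\{|S_n|\le x\sqrt n\}\le2x\,\bigl(2\pi\sigma_c^2\Pr\{|D_1|\le c\}\bigr)^{-1/2},$$
and (2.7) follows.

Next let $G=\{y\colon|D(y)|\le c\}$, with $c$ so large that $\psi(Y)$ has nonsingular covariance given $Y\in G$. Form $p+1$ new samples, indexed by $j=0,\ldots,p$. In each, keep the $Y_i$ that fall outside $G$, and replace the others by fresh independent draws from the law of $Y$ given $G$. Each new sample has the law of the original one. The difference $S_n^{(j)}-S_n^{(0)}$ is a sum of bounded i.i.d. vectors with mean zero, hence $O_p(\sqrt n)$. By (2.7), the directions $\omega_n^{(j)}=S_n^{(j)}/|S_n^{(j)}|$ therefore differ by $o_p(1)$.

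Since $A_n(\alpha_n)\le0$ and $\Lambda_n\ge0$, we have $\alpha_n'S_n\le0$. So the positive part of $W_n'S_n/|S_n|$ is $o_p(1)$. Applying this to each new sample gives
$$\max_{0\le j\le p}\,(W_n^{(j)})'\omega_n^{(0)}\le o_p(1).$$
But $(W_n^{(0)},\ldots,W_n^{(p)})$ has a nonsingular normal limit, by the choice of $c$. With probability bounded away from zero the convex hull of these points contains the unit ball, and then the maximum is at least 1. This contradiction proves (2.2). □

**Remarks.** (i) By Fatou's lemma, (2.4) makes the directional derivatives of $R(Y,\cdot)$ at zero vanish almost surely. So $g(Y,\cdot)$ is almost surely differentiable at $\theta_0$, and the choice of $D$ is immaterial.

(ii) HP's Theorem 2.1 assumes (2.2), $ER(Y,t)=\frac12t'Jt+o(|t|^2)$ and ${\rm Var}\,R(Y,t)=o(|t|^2)$. Then $ER(Y,t)^2=o(|t|^2)$, which forces their $D$ to be the gradient. Both $\Pr\{R>1\}$ and $E(R-1)_+$ are at most $ER^2$, so (2.3) and (2.4) follow. Example 3A shows that our conditions are strictly weaker.

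### 2B. Independent observations.

Let $A_n(s)=\sum_{i\le n}\{D_{ni}'s+R_{ni}(s)\}$ have independent summands, with $R_{ni}$ nonnegative, convex and zero at the origin. Any rescaling of the parameter and of the criterion is absorbed in this notation. The following is a Lindeberg–Feller theorem for argmins.

**Theorem 2.2.** *Assume that the $D_{ni}$ have mean zero and satisfy the Lindeberg condition, that ${\rm Var}\,U_n$ tends to a nonsingular $K$, and that $\max_i\Pr\{R_{ni}(s)>\varepsilon\}\to0$ for all $s$ and $\varepsilon>0$. For positive definite $J$ the following are equivalent:*

*(a) $\sum_i\Pr\{R_{ni}(s)>1\}\to0$ and $\sum_iE\min\{R_{ni}(s),1\}\to\frac12s'Js$ for each $s$;*

*(b) $\alpha_n=-J^{-1}U_n+o_p(1)$;*

*(c) $\alpha_n\to_dN_p\{0,J^{-1}KJ^{-1}\}$, and $\sum_i\Pr\{R_{ni}(s)>1\}\to0$ for each $s$.*

**Proof:** As before, (a) is equivalent to (2.6). This gives (b) and (c) by the Basic Corollary, while (b) gives (2.6) by Lemma 2.

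Assume (c). A convex function on a cube is largest at a vertex, and $R_{ni}(s)\le\varepsilon R_{ni}(s/\varepsilon)$ for $\varepsilon<1$. We can therefore let $r_n\to\infty$ so slowly that the events $G_{ni}=\{\sup_{|s|\le r_n}R_{ni}(s)\le1/r_n\}$ satisfy $\sum_i\Pr(G_{ni}^c)\to0$. Put
$$\Gamma_n(s)=\sum_iE\,R_{ni}(s)I\{G_{ni}\}\quad\text{for }|s|\le r_n,$$
and $\Gamma_n=\infty$ elsewhere. The sum $\sum_iR_{ni}(s)I\{G_{ni}\}$ equals $\Lambda_n(s)$ with probability tending to one, and has variance at most $\Gamma_n(s)/r_n$. So Lemma 1 and the Basic Converse apply. The function $\frac12v'J^{-1}v$ produces the stated limit distribution, and must therefore be $H$. Hence $\Lambda_n$ tends to $\frac12s'Js$ in $\mathcal C$, in probability, which is (2.6) by (E2). □

### 2C. When only the limit distribution is known.

Return to the setting of 2A, with $\alpha_n=\sqrt n(\hat\theta_n-\theta_0)$. One would like to know whether a normal limit by itself implies (2.2)–(2.4). Example 3B shows that for $p\ge2$ it does not. The next theorem gives three situations in which it does. Note that for nonsingular $K$ and $\Sigma$ the equation $J\Sigma J=K$ has exactly one symmetric nonnegative definite solution.

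**Theorem 2.3.** *Assume that $D(Y)$ has a finite nonsingular covariance matrix $K$. Let $J$ be positive definite and $\Sigma=J^{-1}KJ^{-1}$. Each of the following is equivalent to (2.2)–(2.4):*

*(a) $\alpha_n\to_dN_p\{0,\Sigma\}$, and (2.3) holds;*

*(b) for minimisers that are symmetric functions of the observations, $(\alpha_n,\alpha_{2n})$ has a centred normal limit with marginal covariances $\Sigma$ and cross-covariance $\Sigma/\sqrt2$;*

*(c) in the case $p=1$, simply $\alpha_n\to_dN\{0,\Sigma\}$.*

**Proof:** All three follow from (2.2)–(2.4) by Theorem 2.1. In the other direction, $\alpha_n'S_n/n\le0$ shows that the limit $\alpha$ satisfies $\alpha'ED(Y)\le0$ almost surely. So $ED(Y)=0$, and (a) is covered by Theorem 2.2.

For (b) we use the Hoeffding decomposition, as in the maximal correlation bound of Dembo, Kagan and Shepp (2001). Let $X_n$ and $X_n'$ be a given coordinate of $\alpha_n$ and $\alpha_{2n}$, with limit variance $\sigma^2$. Clip them at levels growing so slowly that all first and second moments converge to those of the limit. Let $v_k$ be the variance of the order $k$ component of $X_n'$, and $v=\sum_kv_k$. Conditioning on $Y_1,\ldots,Y_n$ multiplies $v_k$ by $\binom nk/\binom{2n}k\le2^{-k}$. Hence
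$${\rm cov}(X_n,X_n')^2\le{\rm Var}\,X_n\cdot\{\tfrac12v-\tfrac14(v-v_1)\}.$$
The left side tends to $\frac12\sigma^4$, so $v-v_1\to0$.

Thus $\alpha_{2n}=\sum_{i\le2n}\psi_n(Y_i)+o_p(1)$, with $E\psi_n(Y)=0$ and $2n{\rm Var}\,\psi_n(Y)\to\Sigma$. Feller's converse gives the Lindeberg condition. Every subsequence has a further one along which Lemma 2 applies. The matrix it supplies solves $J\Sigma J=K$, so it is our $J$. This proves (2.6) for even $n$, which was seen to be enough.

For (c) write $\Sigma=\sigma^2$. By (a) we need only prove (2.3). Let $\xi_{ni}$ be $n^{-1/2}$ times the right derivative of $R(Y_i,\cdot)$ at $n^{-1/2}$, so that $\xi_{ni}\ge R(Y_i,n^{-1/2})$. For $\tau>0$ put $m=\lfloor\tau n\rfloor$ and $X_n(\tau)=\sum_{i\le m}\xi_{ni}$. The inequality $\hat\theta_m-\theta_0\le n^{-1/2}$ holds if $S_m/\sqrt n+X_n(\tau)$ is positive, and fails if it is negative. By Lemma A2, every subsequential limit $X(\tau)\in[0,\infty]$ therefore satisfies
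$$E\,\Phi\bigl(X(\tau)/\sqrt{K\tau}\bigr)=\Phi(\sqrt\tau/\sigma).\tag{2.8}$$

The measures $\mu_n(dx)=n(1-e^{-x})\Pr\{\xi_{n1}\in dx\}$ have bounded mass, since otherwise $X(1)=\infty$ would be a limit. Take a subsequence along which $\mu_n\to\mu$ on $[0,\infty]$, and put $b=\mu\{0\}$. Then $X(\tau)=b\tau+X_0(\tau)$, where $X_0(\tau)\ge0$ and
$$Ee^{-\lambda X_0(\tau)}=e^{-\tau\phi(\lambda)},\qquad\phi(\lambda)=\int_{(0,\infty]}\frac{1-e^{-\lambda x}}{1-e^{-x}}\,\mu(dx)=o(\lambda)\quad\text{as }\lambda\to\infty.$$
For $x,y\ge0$ we have $\Phi(x+y)-\frac12\le x/\sqrt{2\pi}+2(1-e^{-y})$. So (2.8) gives
$$\Phi(\sqrt\tau/\sigma)-\tfrac12\le b\sqrt{\tau/(2\pi K)}+2\tau\,\phi\bigl((K\tau)^{-1/2}\bigr).$$
Divide by $\sqrt\tau$ and let $\tau\to0$, to find $b\ge\sqrt K/\sigma$. Now (2.8) at $\tau=1$ forces $X_0(1)=0$, so $\mu$ is concentrated at zero. Hence $n\Pr\{\xi_{n1}\ge1\}\to0$. By monotonicity this gives (2.3) for $t>0$, and the case $t<0$ is symmetric. □

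Consider now the customary second moment assumption,
$$E\{g(Y,\theta)-g(Y,\theta_0)\}^2<\infty\quad\text{for all }\theta\text{ near }\theta_0.\tag{2.9}$$
By convexity $D(Y)$ is then square integrable, and for some $\delta>0$ we have $R(y,t)\le L(y)|t|$ on $|t|\le\delta$, with $EL(Y)^2<\infty$. Both $\Pr\{R>1\}$ and $E(R-1)_+$ are at most $|t|^2EL^2I\{L>1/|t|\}=o(|t|^2)$. So part (a) has the following consequence.

**Corollary.** *Assume (2.9) and that ${\rm Var}\,D(Y)$ is nonsingular. Then $\sqrt n(\hat\theta_n-\theta_0)$ has a centred nonsingular normal limit if and only if $E\{g(Y,\theta_0+t)-g(Y,\theta_0)\}=\frac12t'Jt+o(|t|^2)$ for a positive definite $J$.*

### 2D. All limit distributions.

Under (2.9), put $M(t)=ER(Y,t)$ and $M^*(v)=\max_{|t|\le\delta}\{v't-M(t)\}$.

**Theorem 2.4.** *Assume (2.9), and (2.2) with $K$ nonsingular. Let $a_n\to\infty$. Then $a_n(\hat\theta_n-\theta_0)$ converges in distribution if and only if*
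$$H_n(v)=a_n\sqrt n\,M^*(v/\sqrt n)$$
*has a finite limit $H(v)$ for every $v$. The limit distribution is that of $\nabla H(Z)$, with $Z\sim N_p\{0,K\}$. The nonzero functions $H$ that can occur are exactly the nonnegative convex functions that are positively homogeneous of some degree $\gamma\ge1$.*

**Proof:** Take $U_n$ as in 2A and $\Lambda_n(s)=a_nn^{-1/2}\sum_iR(Y_i,s/a_n)$. Let $\Gamma_n(s)=E\Lambda_n(s)$ for $|s|\le\delta a_n$, and $\Gamma_n=\infty$ elsewhere. Then $\Gamma_n^*=H_n$. The $i$th summand of $\Lambda_n(s)$ is at most $|s|L(Y_i)/\sqrt n$, so
$${\rm Var}\,\Lambda_n(s)\le|s|^2EL^2I\{L>n^{1/4}\}+|s|\,n^{-1/4}\,\Gamma_n(s).$$
Lemma 1 and the Basic Converse give the first two assertions.

Suppose $H\ne0$. For $\lambda>0$ and $m=\lfloor n/\lambda^2\rfloor$, the function $H_m(v)$ is a constant multiple of $H_n(v\sqrt{n/m})$. The convergence is locally uniform, so $H(\lambda v)=k(\lambda)H(v)$ for some $k(\lambda)\in(0,\infty)$. The function $k$ is continuous and multiplicative, hence $k(\lambda)=\lambda^\gamma$, and convexity gives $\gamma\ge1$.

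Conversely, given such an $H$, put
$$\varphi(x)=\int_0^x\frac{du}{\log(e+1/u)},\qquad F(v)=\varphi\bigl(H(v)+|v|^{\gamma+1}\bigr).$$
Then $F$ is convex, superlinear at infinity, and $o(|v|)$ at zero. Take $g(y,\theta)=y'\theta+F^*(\theta)$, with $Y\sim N_p\{0,K\}$ and $\theta_0=0$. This criterion is finite, and $M^*=F$ near zero. Since $\varphi(x)=o(x)$, the sequence $a_n=1/\{\sqrt n\,\varphi(n^{-\gamma/2})\}$ tends to infinity. Since $\varphi$ is regularly varying with index 1, we have $H_n\to H$. □

For $p=1$ one has $H(v)=c_1v_+^\gamma+c_2(-v)_+^\gamma$. The case $\gamma>1$ gives the first three classes of Smirnov (1952) and Ferger (2025), and $\gamma=1$ gives their two-point laws. The theorem does not treat matrix normings with different rates in different directions.

## 3. Illustrations and counterexamples.

### 3A. A criterion with infinite mean.

Let $g(y,\theta)=e^{\theta y}$ and $\theta_0=0$, with $EY=0$ and $EY^2=1$. Here $R(y,t)=e^{ty}-1-ty$. We have $R\le1$ for $|ty|\le1$, and $\min\{R,1\}\le t^2y^2$. So (2.2)–(2.4) hold with $J=K=1$, by dominated convergence. If both tails of $Y$ are polynomial, then $ER(Y,t)=\infty$ for every $t\ne0$.

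### 3B. Asymptotically normal but not linear.

Let $p=2$ and $Y=(Z,\rho)$, where $Z\sim N_2\{0,I\}$ is independent of $\rho$ and $\Pr\{\rho>r\}=\exp(-\frac12r^2)$. Take $\theta_0=0$ and
$$g(Y,\theta)=Z'\theta+w(\rho)(|\theta|-\rho)_+,\qquad w(\rho)=\rho^{-1}\log(e+1/\rho).$$
Then $D=Z$, and $g(Y,\cdot)$ has a Lipschitz constant with finite moments of every order below 2.

Let $\rho_{(n)}$ be the smallest $\rho_i$. The variable $\sqrt n\rho_{(n)}$ has the law of $\rho$, so $w(\rho_{(n)})>|S_n|$ with probability tending to one. On that event the unique minimiser is
$$\hat\theta_n=-\rho_{(n)}S_n/|S_n|.$$
After multiplication by $\sqrt n$, the right side has a Rayleigh length and an independent uniform direction. Therefore $\sqrt n\hat\theta_n\to_dN_2\{0,I\}$.

On the other hand, for small $t$ we have $\Pr\{R(Y,t)>1\}\ge\Pr\{\rho<\frac12|t|\}\sim\frac18|t|^2$. So (2.3) fails, and by Theorem 2.1 no representation (2.5) exists. Adding least squares coordinates gives an example for every $p\ge2$. Thus Theorem 2.3(c) holds only in dimension one, and the exponent 2 in (2.9) is the smallest for which normality implies linearity.

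### 3C. A subgradient with infinite variance.

Let $V$ be standard exponential, $\omega$ an independent uniform angle, and $\xi=\sqrt{2V}\cos\omega$. Take $g=e^{1/V}|\theta-\xi|$. The two largest values of $1/V_i$ differ by an amount of order $n$. So with probability tending to one the largest weight exceeds the sum of the others, and $\hat\theta_n$ is the $\xi_i$ with the smallest $V_i$. By the Box–Muller formula, $\sqrt n\hat\theta_n\to_dN\{0,1\}$, although (2.2) fails. Finite variance must therefore be assumed in Theorem 2.3(c), whereas in Theorem 2.1 it is a conclusion.

### 3D. A degenerate subgradient.

Let $\zeta\sim N\{0,1\}$, and independently let $\xi=\pm\frac14$ with equal probabilities. The function
$$g=\zeta\theta_1+\theta_1^2\{1+(\theta_2-\xi)^2\}$$
is convex on $|\theta_2|<\frac14$, since its Hessian has nonnegative diagonal and determinant $4\theta_1^2\{1-3(\theta_2-\xi)^2\}\ge0$. The minimiser is $\hat\theta_2=\bar\xi$ and $\hat\theta_1=-\frac12\bar\zeta/(\frac{17}{16}-\bar\xi^{\,2})$. So (2.5) holds at $\theta_0=0$ with the nondegenerate $\psi=(-\frac8{17}\zeta,\xi)'$. Yet $D=(\zeta,0)'$, and $J$ is singular. The one assumption in Theorem 2.1 is thus needed for the equivalence.

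## 4. Logistic regression.

Let the binary $Y_i$ be independent given the covariates $x_i$, with success probabilities $q_i=b'(\beta_0'x_i)$, where $b(\eta)=\log(1+e^\eta)$. Let $\hat\beta_n$ be the maximum likelihood estimator. For the negative log-likelihood, (2.1) holds with $D=(q-y)x$ and
$$R=\int_0^h(h-u)\,b''(\eta+u)\,du,\qquad\eta=\beta_0'x,\quad h=t'x.\tag{4.1}$$
We use the bounds $b''(\eta)\le\min\{\frac14,e^{-|\eta|}\}$ and $e^{-|u|}\le b''(\eta+u)/b''(\eta)\le e^{|u|}$. Random covariates are the easier case and come first.

### 4A. Random covariates.

**Theorem 4.1.** *Let the covariates be i.i.d. copies of $X$, with $J=E\,b''(\beta_0'X)XX'$ finite and nonsingular. Then $\sqrt n(\hat\beta_n-\beta_0)\to_dN_p\{0,J^{-1}\}$ if and only if*
$$\Pr\{|X|>r(1+|\beta_0'X|)\}=o(r^{-2})\quad\text{as }r\to\infty.\tag{4.2}$$

**Proof:** Here $K=J$. Put $T=|X|/(1+|\eta|)$ and assume (4.2). On $|h|\le1$ we have $R<1$, and $E\,R\,I\{|h|\le1\}=\frac12t'Jt+o(|t|^2)$ by dominated convergence. So (2.3) and (2.4) follow if $E\min\{R,1\}I\{|h|>1\}=o(|t|^2)$.

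The event $|t|T>\frac12$ has probability $o(|t|^2)$. Outside it, suppose $k\le1+|\eta|<k+1$. Then $|h|\le\frac12(k+1)$ and $R\le Ck^2e^{-k/2}$, while $|h|>1$ requires $T>1/\{(k+1)|t|\}$. The remaining contribution is therefore at most
$$C\sum_{k\ge1}k^2e^{-k/2}\Pr\bigl[T>1/\{(k+1)|t|\}\bigr]=o(|t|^2).$$
Theorem 2.1 gives the normal limit.

Conversely, assume $\alpha_n=\sqrt n(\hat\beta_n-\beta_0)\to_dN_p\{0,J^{-1}\}$. With $h_i=\alpha_n'X_i/\sqrt n$, the likelihood equation gives
$$-U_n'\alpha_n=\sum_ih_i\{b'(\eta_i+h_i)-b'(\eta_i)\}\ge\sum_ib''(\eta_i)h_i^2e^{-|h_i|}\ge\alpha_n'J\alpha_n-o_p(1).$$
For the last step, keep the terms with $|X_i|\le c$, use the law of large numbers, and let $c\to\infty$. Any joint limit $(\alpha,U)$ thus satisfies
$$|J^{1/2}\alpha+J^{-1/2}U|^2\le U'J^{-1}U-\alpha'J\alpha.$$
The right side has mean $p-p=0$. So $\alpha_n=-J^{-1}U_n+o_p(1)$, and Theorem 2.1 gives (2.3).

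If $h\eta\le0$ and $|h|\ge|\eta|+4$, then (4.1) gives $R\ge b(4)-b(0)-2>1$. Hence $T>r$ implies $R>1$ for one of the vectors $t=\pm4\sqrt p\,e_j/r$, where $e_1,\ldots,e_p$ are the unit vectors. So (2.3) implies (4.2). □

HP assume $E|X|^2<\infty$, which implies (4.2) but is not needed. With an intercept and one covariate whose coefficient is nonzero, (4.2) always holds. On the other hand, finite information does not suffice. If $\xi$ is Cauchy, $X=(3\log(1+|\xi|),\xi)'$ and $\beta_0=(1,0)'$, then $J$ is finite and (4.2) fails.

### 4B. Fixed covariates.

Let $x_1,x_2,\ldots$ be any sequence spanning $\mathbb R^p$. Put $w_i=q_i(1-q_i)$, $J_n=\sum_{i\le n}w_ix_ix_i'$ and $z_{ni}=J_n^{-1/2}x_i$. HP's Theorem 5.2 gives asymptotic normality when $\max_i|z_{ni}|$ is bounded and
$$N_n(\delta)=\sum_{i\le n}w_i|z_{ni}|^2I\{|z_{ni}|\ge\delta\}\to0\quad\text{for each }\delta>0.\tag{4.3}$$

**Theorem 4.2.** *The estimator $\hat\beta_n$ is consistent and $J_n^{1/2}(\hat\beta_n-\beta_0)\to_dN_p\{0,I\}$ if and only if*
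$$\sum_{i\le n}w_i|z_{ni}|^3\exp(c|z_{ni}|)\to0\quad\text{for every }c>0.\tag{4.4}$$

**Proof:** The vector $\alpha_n=J_n^{1/2}(\hat\beta_n-\beta_0)$ minimises $\kappa_n(s)-V_n's$, where
$$V_n=\sum_{i\le n}(Y_i-q_i)z_{ni},\qquad\kappa_n(s)=\log E\exp(s'V_n),\qquad{\rm Var}\,V_n=I.$$
By (4.1), $|\kappa_n(s)-\frac12|s|^2|\le\sum_iw_i|s'z_{ni}|^3\exp|s'z_{ni}|$. Under (4.4) this tends to zero, so $V_n\to_dN_p\{0,I\}$ and the Basic Corollary applies. Also $z_{ni}\to0$ for each fixed $i$. Hence $J_n^{-1}\to0$, which gives consistency.

For necessity we prove in turn (i) that $\max_iw_i|z_{ni}|^2\to0$, (ii) that $\kappa_n(s)\to\frac12|s|^2$, and (iii) that (4.4) holds. Replacing $(x_i,Y_i)$ by $(-x_i,1-Y_i)$ where needed, we may take all $q_i\ge\frac12$.

(i) Put $\sigma_n^2=x_n'J_n^{-1}x_n$ and $l_n=w_n\sigma_n^2$. For large $n$ the rank one update formula gives $x_n'J_{n-1}^{-1}x_n=\sigma_n^2/(1-l_n)$. If $Y_n=1$, the $n$th observation adds a strictly increasing function of $x_n'\beta$ to the log-likelihood, so that $x_n'\hat\beta_n\ge x_n'\hat\beta_{n-1}$. Consequently
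$$\Pr\{x_n'(\hat\beta_n-\beta_0)>u\sigma_n\}\ge\tfrac12\Pr\{x_n'(\hat\beta_{n-1}-\beta_0)>u\sigma_n\}-o(1).$$
If $l_n\to l>0$ along a subsequence, then $1-\Phi(u)\ge\frac12\{1-\Phi(u\sqrt{1-l})\}$ for all $u$. This is false for large $u$, so $l_n\to0$. Consistency and the normal limit together give $J_n^{-1}\to0$, so $z_{ni}\to0$ for each fixed $i$. Since $w_i|z_{ni}|^2\le l_i$ for all large $i\le n$, claim (i) follows.

(ii) Take a subsequence along which $\kappa_n\to\kappa$ in $\mathcal C$ and $(\alpha_n,V_n)\to_d(\alpha,V)$. By (E4), $V\in\partial\kappa(\alpha)$. Since $\alpha$ has a positive density, $\kappa$ is finite everywhere, and $\kappa_n\to\kappa$ pointwise. By uniform integrability $\kappa$ is the cumulant generating function of $V$, which has mean zero and covariance $I$. In particular $V=\nabla\kappa(\alpha)$ and $E\exp|V|<\infty$.

By (i) and Khinchin's theorem $V$ is infinitely divisible, so
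$$\kappa(s)=\tfrac12s'Gs+\int(e^{s'x}-1-s'x)\,\nu(dx)$$
for a nonnegative definite $G$ and a Lévy measure $\nu$ (Sato, 1999, Theorems 9.3 and 25.17). If $\nu\ne0$, then $\kappa$ grows at least exponentially on an open cone. So does $|\nabla\kappa(s)|\ge\kappa(s)/|s|$. As $\alpha$ is normal, this makes $E\exp|\nabla\kappa(\alpha)|$ infinite, a contradiction. Hence $\nu=0$ and $\kappa(s)=\frac12|s|^2$.

(iii) Now $V_n\to_dN_p\{0,I\}$, and by (i) and Feller's converse the Lindeberg condition holds. The outcome $Y_i=0$ has probability at least $w_i$ and gives $|Y_i-q_i|\ge\frac12$, so (4.3) follows.

Let $f(u)=e^u-1-u$ and $y_i(s)=Ef((Y_i-q_i)s'z_{ni})\ge0$. Then
$$\sum_iy_i(s)\le\prod_i\{1+y_i(s)\}=e^{\kappa_n(s)},\qquad y_i(s)+y_i(-s)\ge2w_i\{\cosh(\tfrac12s'z_{ni})-1\}.$$
Taking $s$ to be large multiples of the unit vectors shows that $C_n=\sum_iw_i|z_{ni}|^4e^{2c|z_{ni}|}$ is bounded for each $c$. By the Cauchy–Schwarz inequality the sum in (4.4) is at most $p\delta e^{c\delta}+\{C_nN_n(\delta)\}^{1/2}$. Let $n\to\infty$ and then $\delta\to0$. □

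**Remarks.** (i) Condition (4.4) makes the standardised information converge to $I$ uniformly on bounded sets. This is the sufficient condition of Fahrmeir and Kaufmann (1985), so the new part of the theorem is that their condition is also necessary.

(ii) HP's boundedness condition is not necessary, but it cannot simply be deleted. Take $p=2$ and $\beta_0=(1,0)'$. Let the $x_i$ alternate between the two unit vectors, so that $J_n/n\to{\rm diag}(d_1,d_2)$, say. Then replace $x_i$ at $i=2^k$ by $(-v_k,\,k\sqrt{d_22^k})'$, where $v_k$ is $k^2$ or $2k$. The limit of $J_n/n$ is unchanged. The $k$th special point has $w_i\sim e^{-v_k}$, and its $|z_{ni}|$ starts at $k(1+o(1))$ for $n=2^k$ and decreases to zero. For $v_k=k^2$, (4.4) holds by dominated convergence, although $\max_i|z_{ni}|$ is unbounded. For $v_k=2k$, the sum in (4.4) tends to zero when $c<2$ but not when $c>2$. So (4.3) holds, and yet the standard normal limit fails.

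## 5. Two further models.

### 5A. Poisson regression.

Let the $Y_i$ be independent Poisson variables with means $w_i=\exp(\beta_0'x_i)$, and define $J_n$ and $z_{ni}$ as in 4B.

**Theorem 5.1.** *$J_n^{1/2}(\hat\beta_n-\beta_0)\to_dN_p\{0,I\}$ if and only if (4.4) holds.*

**Proof:** Here $\kappa_n(s)=\sum_iw_if(s'z_{ni})$, and sufficiency follows as before. For necessity step (i) is not needed, because $V_n$ is itself infinitely divisible. Step (ii) gives $\kappa_n(s)\to\frac12|s|^2$. Averaging over $s$ and $-s$ gives
$$\sum_iw_i\{\cosh(s'z_{ni})-1-\tfrac12(s'z_{ni})^2\}\to0.$$
Hence $C_n\to0$ for each $c$, and the sum in (4.4) is at most $(pC_n)^{1/2}$. □

This corrects the first statement of HP's Theorem 7.2, whose criterion already follows from the case $c=1$ of (4.4). The design above with $v_k=2k$ meets that criterion in the Poisson model, but the standard normal limit fails. Their sufficient condition with bounded $\max_i|z_{ni}|$ is not affected.

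### 5B. Cox regression.

The partial likelihood is not a sum of independent terms, so our converses do not apply, but the analogue of (4.4) is still sufficient. Let $N_1,\ldots,N_n$ be counting processes on $[0,L]$ without common jumps, with compensators $dC_i(u)=Y_i(u)\exp(\beta_0'z_i(u))\lambda(u)\,du$. The at-risk indicators $Y_i$ and the covariates $z_i$ are previsible and locally bounded. Let the weights $p_i(u)$ be proportional to $Y_i(u)\exp(\beta_0'z_i(u))$ and sum to one. For non-random positive definite matrices $B_n$, put $z_{ni}=B_n(z_i-\sum_jp_jz_j)$.

**Theorem 5.2.** *Suppose that, for every $c>0$,*
$$\sum_i\int_0^Lz_{ni}z_{ni}'\,dC_i\to_pI\quad\text{and}\quad\sum_i\int_0^L|z_{ni}|^3e^{c|z_{ni}|}\,dC_i\to_p0.$$
*Then the Cox estimator satisfies $B_n^{-1}(\hat\beta_n-\beta_0)\to_dN_p\{0,I\}$.*

**Proof:** Write $\bar N=\sum_iN_i$, $\bar C=\sum_iC_i$ and $y(u)=\sum_ip_i(u)f(s'z_{ni}(u))\ge0$. The negative log partial likelihood ratio at $\beta_0+B_ns$ is convex in $s$ and equals
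$$-V_n's+\int\log(1+y)\,d\bar N,\qquad V_n=\sum_i\int z_{ni}\,d(N_i-C_i).$$
The predictable variation of $V_n$ tends to $I$ and its Lindeberg condition holds. So $V_n\to_dN_p\{0,I\}$ by Rebolledo's theorem (Andersen, Borgan, Gill and Keiding, 1993, Theorem II.5.1).

The hypotheses give $\int y\,d\bar C\to_p\frac12|s|^2$. By Jensen's inequality they also give $\int y^2\,d\bar C\le\sum_i\int f(s'z_{ni})^2\,dC_i\to_p0$. Since $0\le y-\log(1+y)\le y^2$, it follows that $\int\log(1+y)\,d\bar C\to_p\frac12|s|^2$. The local martingale $\int\log(1+y)\,d(\bar N-\bar C)$ has predictable variation at most $\int y^2\,d\bar C$, and is $o_p(1)$ by Lenglart's inequality. The Basic Corollary completes the proof. □

Compared with HP's Theorem 6.2, this needs no convergence of the information at individual time points, no bound on the largest covariate, and no particular rate.

## Appendix.

We collect the facts quoted from convex analysis, and two elementary lemmas about independent summands.

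### A1. Convex functions.

Functions $f_n$ *epi-converge* to $f$ if $\liminf f_n(s_n)\ge f(s)$ whenever $s_n\to s$, and if for each $s$ some such sequence has $f_n(s_n)\to f(s)$. All functions below are convex and lower semicontinuous. The numbers in brackets refer to Rockafellar and Wets (1998).

(E1) Every sequence of nonnegative functions has an epi-convergent subsequence, and the limit is convex. In $\mathcal C$, epi-convergence is equivalent to pointwise convergence of the envelopes $\Lambda^e$. [7.6, 7.17, 7.37]

(E2) Suppose $f$ is finite on some open set. Then $f_n$ epi-converges to $f$ if and only if $f_n\to f$ on a dense set. If $f$ is finite everywhere, the convergence is uniform on compact sets. [7.17]

(E3) Suppose $f_n$ epi-converges to $f$, and $f$ attains a finite minimum on a bounded set. Then $f_n$ has minimisers for large $n$, these are uniformly bounded, their cluster points minimise $f$, and $\min f_n\to\min f$. [7.32, 7.33]

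(E4) The map $\Lambda\mapsto\Lambda^*$ is a continuous involution of $\mathcal C$. The relation $v\in\partial\Lambda(s)$ is equivalent to $s\in\partial\Lambda^*(v)$, and is preserved under limits in $(s,v,\Lambda)$. [11.1, 11.3, 11.34, 12.35]

(E5) Let $\mu$ be an absolutely continuous probability measure. If the gradients of two convex functions carry $\mu$ to the same measure, they agree $\mu$-almost everywhere. No moment conditions are required (McCann, 1995).

### A2. Asymptotic independence.

The next lemma is an array form of the classical independence between the Gaussian and jump parts of an infinitely divisible law.

**Lemma A2.** *Let $(\xi_{ni},r_{ni})\in\mathbb R^m\times[0,\infty)^k$ be independent over $i$, with $\sum_i\Pr\{|\xi_{ni}|>\varepsilon\}\to0$ for each $\varepsilon>0$. If $(\sum_i\xi_{ni},\sum_ir_{ni})$ converges in distribution in $\mathbb R^m\times[0,\infty]^k$, the two limits are independent.*

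**Proof:** Fix $t\in\mathbb R^m$ and $\lambda\in[0,\infty)^k$. Put $\chi_i=\exp(\sqrt{-1}\,t'\xi_{ni})$, $u_i=1-\exp(-\lambda'r_{ni})$ and $b_n=\sum_iEu_i$. It is enough to show that
$$\Delta_n=\Bigl|\prod_iE\chi_i(1-u_i)-\prod_iE\chi_i\,E(1-u_i)\Bigr|\to0.$$
Both products have modulus at most $e^{-b_n}$. Also
$$\Delta_n\le\sum_i|{\rm cov}(\chi_i-1,u_i)|\le2|t|\varepsilon b_n+4\sum_i\Pr\{|\xi_{ni}|>\varepsilon\}.$$
So $\limsup\Delta_n\le2\sup_{b\ge0}\min\{e^{-b},|t|\varepsilon b\}$, which tends to zero with $\varepsilon$. □

### A3. The weak law for nonnegative summands.

This is the classical degenerate convergence criterion, in the form we need.

**Lemma A3.** *Let $r_{ni}\ge0$ be independent over $i$, with $\max_i\Pr\{r_{ni}>\varepsilon\}\to0$ for each $\varepsilon>0$. Then $\sum_ir_{ni}\to_pc$, a finite constant, if and only if $\sum_i\Pr\{r_{ni}>\varepsilon\}\to0$ for each $\varepsilon>0$ and $\sum_iE\min\{r_{ni},1\}\to c$.*

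**Proof:** By taking logarithms of Laplace transforms, convergence to $c$ is equivalent to $\sum_iE(1-e^{-\lambda r_{ni}})\to\lambda c$ for all $\lambda>0$. The two conditions imply this, as one sees by splitting at $r_{ni}=\varepsilon$. Conversely, put $u_i=1-e^{-r_{ni}}$. The cases $\lambda=1$ and $\lambda=2$ give $\sum_iEu_i\to c$ and $\sum_iEu_i^2\to0$. Both $I\{r_{ni}>\varepsilon\}$ and $|\min\{r_{ni},1\}-u_i|$ are bounded by constant multiples of $u_i^2$. □
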